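\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newcommand\R{{\mathbf R}}
\newcommand\diam{\operatorname{diam}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Energy-critical NLW in $\R^{1+3}$]{A short proof of spacetime bounds for the energy-critical nonlinear wave equation in three spatial dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L71, 35L15}

\begin{abstract}
Tao showed, by induction on energy, that solutions of $\Box u=u^5$ in $\R^{1+3}$ with energy at most $E$ have $L^4_tL^{12}_x$ norm at most $C(1+E)^{CE^{105/2}}$. We give a short direct proof, which yields the stronger bound $C\exp(CE^8)$. The long-range part of the Duhamel integral is bounded pointwise in terms of the Newtonian potential of the energy density, and this potential is an admissible weight in the classical Morawetz inequality. No induction on energy or analysis of concentration is needed.
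\end{abstract}

\maketitle

\section{Introduction}

This note concerns the defocusing quintic wave equation
\begin{equation}\label{nlw}
\Box u=u^5,\qquad \Box:=-\partial_{tt}+\Delta,
\end{equation}
for a real-valued function $u$ on $I\times\R^3$, with $I$ a time interval. We call a solution \emph{classical} if it is smooth and compactly supported in space, locally uniformly in time. Such solutions conserve the energy
\[
E(u):=\int_{\R^3}e(t,x)\,dx,\qquad
e:=\frac12|\partial_tu|^2+\frac12|\nabla u|^2+\frac16u^6 .
\]
The equation, the energy and the $L^4_tL^{12}_x$ norm are all preserved by the scaling $u\mapsto\lambda^{-1/2}u(t/\lambda,x/\lambda)$.

Global regularity is due to Rauch \cite{rauch} for small energy, Struwe \cite{struwe} for radial data, and Grillakis \cite{grillakis} in general. The theory in the energy class, including scattering, was developed in \cite{ss}, \cite{kap}, \cite{bs}. Bahouri and G\'erard \cite{bg} and Nakanishi \cite{nak} bounded the global spacetime norms by a function of the energy, and Tao \cite[Theorem 1.1]{tao} obtained an explicit function. We reprove Tao's theorem, with a smaller exponent.

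\begin{theorem}\label{main}
Suppose that $(u_0,u_1)\in\dot H^1_x(\R^3)\times L^2_x(\R^3)$ satisfies
\[
\int_{\R^3}\frac12|u_1|^2+\frac12|\nabla u_0|^2+\frac16|u_0|^6\,dx\le E .
\]
Then \eqref{nlw} has a unique global solution $u\in C^0_t\dot H^1_x\cap\dot C^1_tL^2_x\cap L^4_tL^{12}_x(\R\times\R^3)$ with these initial data, and
\begin{equation}\label{bound}
\|u\|_{L^4_tL^{12}_x(\R\times\R^3)}\le C\exp(CE^8)
\end{equation}
for an absolute constant $C$. In particular, after enlarging $C$, this norm is at most $C(1+E)^{CE^{105/2}}$.
\end{theorem}

\begin{remark}
The proof in \cite{tao} finds a smallest bubble of concentration by an inverse Sobolev theorem and removes it by induction on energy. It controls the domain of influence of the bubble through decay of the potential energy in cones, a classification of time intervals as exceptional or unexceptional, and a non-lacunarity estimate. None of these steps occurs here, and we assume none of the large data results cited above. A different proof of exponential bounds, by an interaction Morawetz estimate, was given by Dodson \cite{dodson} and extended to variable coefficients in \cite{dl}. It assumes uniform control of the solution in norms above and below the energy regularity, and its bounds depend on these norms.
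\end{remark}

Our model is the radial case \cite{gsv}. There one multiplies the pointwise bound $u^2\lesssim E/|x|$ by $u^6$, and the Morawetz inequality $\iint u^6/|x|\lesssim E$ gives an $L^8_{t,x}$ estimate. Without symmetry, we replace $1/|x|$ by the Newtonian potential of the energy density at a fixed time $s$,
\begin{equation}\label{phi}
\Phi_s(x):=\int_{\R^3}\frac{e(s,y)}{|x-y|}\,dy .
\end{equation}
Averaging the Morawetz inequality over its centre gives $\iint u^6\Phi_s\lesssim E^2$. The main observation (Proposition \ref{far}) is that the part of the Duhamel integral at $(t,x)$ coming from times before $t-\ell$ has square $O(E(1+|t-s|/\ell)\Phi_s(x))$. Now cut time into intervals $I_j$ on which the nonlinearity has a fixed small size. The two estimates combine to give
\[
\sum_j\frac{|I_j|}{\diam(I_j\cup\{s\})}\lesssim E^8
\]
for every $s$ (when $E\geq1$). For a suitable $s$, this sum is at least a constant multiple of the logarithm of the number of intervals, and \eqref{bound} follows.

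Several ingredients are borrowed. Hardy's inequality on a light cone was combined with the fundamental solution in the early regularity theory \cite{rauch}, \cite{struwe}, \cite{grillakis}. Controlling the long-range part of the Duhamel integral by the energy flux is an idea of Tao, and Proposition \ref{far} is a spatially localised version of \cite[Corollary 4.3]{tao}. Playing a Morawetz inequality against a divergent sum over time intervals goes back to Bourgain \cite{bourgain}, and Lemma \ref{halving} is a variant of the combinatorial step in \cite{bourgain}, \cite{taonls}. Nakanishi \cite{nak}, \cite{nak2} combined such arguments with finite speed of propagation to treat non-radial data. Averaging the centre of a Morawetz estimate against a conserved density is the idea behind interaction Morawetz estimates \cite{ckstt}, \cite{dodson}. Here the density is frozen in time, so no new identity is needed.

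\begin{remark}
The only exponential loss comes from Lemma \ref{halving}. We do not obtain the polynomial bound tentatively conjectured in \cite{tao}; see Remark \ref{poly}.
\end{remark}

\section{Notation}

We write $X\lesssim Y$ or $X=O(Y)$ if $X\le CY$ with $C$ an absolute constant. For a time interval $I$, we write $|I|$ for its length, $L^q_tL^r_x(I)$ for $L^q(I;L^r(\R^3))$, and $\iint_I$ for the integral over $I\times\R^3$. The ball in $\R^3$ with centre $x$ and radius $r$ is $B(x,r)$. The space $\dot H^1_x$ is the completion of $C^\infty_c(\R^3)$ in the norm $\|\nabla f\|_{L^2}$; by the Sobolev inequality it embeds in $L^6_x$.

\section{Fundamental solution, Strichartz, and Hardy}

We collect the standard facts that will be quoted without proof; see \cite{sogge}.

Let $u$ be a smooth solution of $\Box u=F$ on $I\times\R^3$. For $a\in I$, let $v_a$ be the solution of $\Box v_a=0$ with the same Cauchy data as $u$ at time $a$. The formulae of Duhamel and Kirchhoff give, for $t\ge a$,
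\begin{equation}\label{kirchhoff}
u(t,x)=v_a(t,x)-\frac1{4\pi}\int_{|y-x|<t-a}\frac{F(t-|y-x|,y)}{|y-x|}\,dy .
\end{equation}

Solutions of $\Box u=F$ in the energy class obey the energy inequality and the Strichartz estimates \cite{gv}, \cite{kt}:
\begin{equation}\label{strichartz}
\|\nabla_{t,x}u\|_{L^\infty_tL^2_x(I)}+\|u\|_{L^q_tL^r_x(I)}
\lesssim\|\nabla_{t,x}u(a)\|_{L^2_x}+\|F\|_{L^1_tL^2_x(I)}
\end{equation}
whenever $2<q\le\infty$ and $\frac1q+\frac3r=\frac12$, with a constant depending only on $q$. We use the pairs $(q,r)=(4,12)$, $(8,8)$ and $(\frac{16}5,16)$.

Hardy's inequality states that for $f\in\dot H^1_x$ and $x\in\R^3$,
\begin{equation}\label{hardy}
\int_{\R^3}\frac{f(y)^2}{|y-x|^2}\,dy\le4\int_{\R^3}|\nabla f|^2\,dy .
\end{equation}

Finally, we need the classical local existence theorem \cite[Chapter I]{sogge}: data in $C^\infty_c\times C^\infty_c$ give rise to a classical solution of \eqref{nlw} on a maximal interval $[0,T_*)$, and if $T_*<\infty$ then this solution is unbounded on $[0,T_*)\times\R^3$.

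\section{Energy bounds}

Throughout this section $u$ is a classical solution of \eqref{nlw} on $[0,T]\times\R^3$ with $E(u)\le E$, and $\Phi_s$ is defined by \eqref{phi}.

\begin{lemma}[Averaged Morawetz inequality]\label{morawetz}
For every $s\in[0,T]$,
\[
\iint_{[0,T]}u(t,x)^6\,\Phi_s(x)\,dx\,dt\le3E^2 .
\]
\end{lemma}

\begin{proof}
Fix $y\in\R^3$ and put $r=|x-y|$. Multiplying \eqref{nlw} by $\partial_ru+u/r$ and integrating by parts gives Morawetz's identity \cite{morawetz},
\[
-\frac{d}{dt}\int_{\R^3}\partial_tu\Big(\partial_ru+\frac ur\Big)dx
=\int_{\R^3}\frac{|\nabla u|^2-|\partial_ru|^2+\frac23u^6}{r}\,dx+2\pi u(t,y)^2 .
\]
Since $\int(\partial_ru+u/r)^2\,dx=\int|\partial_ru|^2\,dx$, the integral on the left is at most $E$ in absolute value. Hence $\iint_{[0,T]}u^6/|x-y|\,dx\,dt\le3E$. Multiply by $e(s,y)$ and integrate in $y$.
\end{proof}

The next lemma combines the usual flux bound with finite speed of propagation.

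\begin{lemma}[Energy on a cone]\label{cone}
Let $s,t\in[0,T]$ and $x\in\R^3$, and set $U(y):=u(\max(t-|y-x|,0),y)$. Then for every $r>0$,
\begin{equation}\label{flux}
\int_{B(x,r)}\frac12|\nabla U|^2+\frac16U^6\,dy\le\int_{B(x,2r+|t-s|)}e(s,y)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Put $R:=2r+|t-s|$. Let $\tau:\R^3\to[0,T]$ be the continuous function that equals $\max(t-|y-x|,0)$ on $B(x,r)$, equals $s$ outside $B(x,R)$, and is affine in $|y-x|$ in between. It is $1$-Lipschitz, because $|\max(t-r,0)-s|\le R-r$. Integrating the conservation law $\partial_te=\nabla\cdot(\partial_tu\,\nabla u)$ in time from $s$ to $\tau(y)$, we get for almost every $y$
\[
(e+\partial_tu\,\nabla u\cdot\nabla\tau)(\tau(y),y)
=e(s,y)+\nabla_y\cdot\int_s^{\tau(y)}(\partial_tu\,\nabla u)(t',y)\,dt' .
\]
With $W(y):=u(\tau(y),y)$, the left side equals
\[
\frac12|\nabla W|^2+\frac16W^6+\frac12(1-|\nabla\tau|^2)\,|\partial_tu(\tau(y),y)|^2 ,
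\]
a sum of nonnegative terms. The last term on the right is the divergence of a Lipschitz vector field vanishing outside $B(x,R)$. Integrate over $B(x,R)$, and note that $W=U$ on $B(x,r)$.
\end{proof}

We can now prove the substitute for the radial Sobolev inequality. Recall that $v_a$ is the free wave with the same data as $u$ at time $a$.

\begin{proposition}[Long-range estimate]\label{far}
If $0\le a<t\le T$, $s\in[0,T]$ and $x\in\R^3$, then
\[
|v_a(t,x)-v_0(t,x)|^2\lesssim E\Big(1+\frac{|t-s|}{t-a}\Big)\Phi_s(x).
\]
\end{proposition}

\begin{proof}
Let $U$ be as in Lemma \ref{cone}, and put $\ell:=t-a$. Subtracting the formulae \eqref{kirchhoff} based at the times $0$ and $a$, and then using Cauchy--Schwarz,
\[
|v_a(t,x)-v_0(t,x)|^2
\le\Big(\int_{|y-x|\ge\ell}\frac{|U|^5}{|y-x|}\,dy\Big)^2
\le\int_{\R^3}\frac{U^4}{|y-x|}\,dy\int_{|y-x|\ge\ell}\frac{U^6}{|y-x|}\,dy .
\]
By Cauchy--Schwarz, \eqref{hardy}, and \eqref{flux} with $r\to\infty$, the first factor is at most
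\[
\Big(\int_{\R^3}U^6\,dy\Big)^{1/2}\Big(\int_{\R^3}\frac{U^2}{|y-x|^2}\,dy\Big)^{1/2}\lesssim E .
\]
For the second factor put $\kappa:=2+|t-s|/\ell$, so that $2r+|t-s|\le\kappa r$ for $r\ge\ell$. By Fubini's theorem and \eqref{flux},
\begin{align*}
\int_{|y-x|\ge\ell}\frac{U^6}{|y-x|}\,dy
&\le\int_\ell^\infty\int_{B(x,r)}U^6\,dy\,\frac{dr}{r^2}\\
&\le6\int_0^\infty\int_{B(x,\kappa r)}e(s,y)\,dy\,\frac{dr}{r^2}
=6\kappa\,\Phi_s(x).\qedhere
\end{align*}
\end{proof}

\section{Proof of main theorem}

Theorem \ref{main} is a consequence of the following a priori estimate.

\begin{proposition}[Bound for classical solutions]\label{apriori}
Let $E\ge1$, and let $u$ be a classical solution of \eqref{nlw} on $[0,T]\times\R^3$ with $E(u)\le E$. Then $\|u\|_{L^4_tL^{12}_x([0,T])}\le\exp(O(E^8))$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{apriori}]
This is the usual limiting argument. We may assume $E\ge1$ and, by time reversal, consider only $t\ge0$. Suppose that $z$ is in the energy class on $[0,T]$, and that $|\Box z|\le5(f^4+g^4)|z|$ with $f,g\in L^4_tL^{12}_x([0,T])$. By the inequalities of H\"older and Sobolev,
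\[
\|\Box z(t)\|_{L^2_x}\lesssim\big(\|f(t)\|_{L^{12}_x}^4+\|g(t)\|_{L^{12}_x}^4\big)\|\nabla z(t)\|_{L^2_x},
\]
so the energy inequality and Gronwall's lemma give
\begin{equation}\label{gronwall}
\|\nabla_{t,x}z\|_{L^\infty_tL^2_x}\lesssim
\exp\Big(O\big(\|f\|_{L^4_tL^{12}_x}^4+\|g\|_{L^4_tL^{12}_x}^4\big)\Big)\|\nabla_{t,x}z(0)\|_{L^2_x}.
\end{equation}
This applies to the difference of two solutions $f,g$ of \eqref{nlw}, which proves uniqueness.

For a classical solution, \eqref{gronwall} also applies to $z=\partial_{x_i}u$ with $f=g=u$. By Proposition \ref{apriori} and Sobolev embedding, $u$ then stays bounded in $W^{1,6}_x\subset L^\infty_x$ on its maximal interval of existence. So data in $C^\infty_c\times C^\infty_c$ have global classical solutions.

Finally, approximate $(u_0,u_1)$ in $\dot H^1_x\times L^2_x$ by such data, with energies at most $2E$. By Proposition \ref{apriori} and \eqref{gronwall}, the corresponding solutions converge in the energy norm, uniformly in time. Their fifth powers converge in $L^\infty_tL^{6/5}_x$, so the limit solves \eqref{nlw}. It obeys \eqref{bound} by Fatou's lemma.
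\end{proof}

To prove the proposition we need one elementary fact about intervals. For an interval $I$ of positive length and a time $s$, define
\[
\omega(I,s):=\frac{|I|}{\diam(I\cup\{s\})}\in(0,1].
\]

\begin{lemma}[Halving lemma]\label{halving}
Let $I_1,\dots,I_{2^n}$ be consecutive compact intervals of positive length. Then their union contains a point $s$ with $\sum_{j=1}^{2^n}\omega(I_j,s)\ge n/2$.
\end{lemma}

\begin{proof}
We induct on $n$, the case $n=0$ being trivial. Let $L$ be the length of the union, and divide the intervals into the first $2^{n-1}$ and the last $2^{n-1}$. One of these two groups has total length at least $L/2$. Apply the induction hypothesis to the other group, to find an $s$ for which that group contributes at least $(n-1)/2$. Since $\omega(I_j,s)\ge|I_j|/L$ for every $j$, the remaining group contributes at least $1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
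Put $\delta:=cE^{-1/2}$, where $0<c<1$ is an absolute constant to be fixed below. Suppose that $n\ge0$ is an integer with $\|u^5\|_{L^1_tL^2_x([0,T])}\ge(2^n+1)\delta$. We shall show that $n\lesssim E^8$. This implies $\|u^5\|_{L^1_tL^2_x([0,T])}\le\exp(O(E^8))$, and the proposition then follows from \eqref{strichartz}.

Choose consecutive compact intervals $I_1,\dots,I_{2^n+1}$ in $[0,T]$ with
\[
\|u^5\|_{L^1_tL^2_x(I_j)}=\delta ,
\]
and let $s$ be the time that Lemma \ref{halving} assigns to $I_1,\dots,I_{2^n}$. By \eqref{strichartz}, $\|u\|_{L^{16/5}_tL^{16}_x(I_j)}\lesssim E^{1/2}$. H\"older's inequality therefore gives
\[
\delta\le\|u\|_{L^8_tL^8_x(I_j)}^3\|u\|_{L^{16/5}_tL^{16}_x(I_j)}^2\lesssim E\,\|u\|_{L^8_tL^8_x(I_j)}^3 ,
\]
that is,
\begin{equation}\label{lower}
\iint_{I_j}u^8\gtrsim c^{8/3}E^{-4}\qquad(1\le j\le2^n+1).
\end{equation}

Now fix $1\le j\le2^n$, and let $a$ be the left endpoint of $I_j$. We estimate $u$ on the \emph{next} interval $I_{j+1}$. At each point, one of the three terms in
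\[
u=(u-v_a)+v_0+(v_a-v_0)
\]
has absolute value at least $|u|/3$, and so
\begin{equation}\label{split}
u^8\lesssim(u-v_a)^8+v_0^8+u^6(v_a-v_0)^2 .
\end{equation}
The function $u-v_a$ has zero data at time $a$, so \eqref{strichartz} on $I_j\cup I_{j+1}$ gives
\[
\iint_{I_{j+1}}(u-v_a)^8\lesssim\delta^8=c^8E^{-4}.
\]
For $t\in I_{j+1}$ we have $t-a\ge|I_j|$, and hence
\[
1+\frac{|t-s|}{t-a}\le2+\frac{|a-s|}{|I_j|}\le\frac3{\omega(I_j,s)} .
\]
Integrating \eqref{split} over $I_{j+1}\times\R^3$, and using \eqref{lower} and Proposition \ref{far}, we obtain
\[
c^{8/3}E^{-4}\lesssim c^8E^{-4}+\iint_{I_{j+1}}v_0^8+\frac{E}{\omega(I_j,s)}\iint_{I_{j+1}}u^6\Phi_s ,
\]
with an implied constant independent of $c$. Fix $c$ so small that the first term on the right can be absorbed. Multiplying by $\omega(I_j,s)\le1$ and summing over $j$, we conclude that
\[
\frac n2\,E^{-4}\le E^{-4}\sum_{j=1}^{2^n}\omega(I_j,s)
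\lesssim\iint_{[0,T]}v_0^8+E\iint_{[0,T]}u^6\Phi_s\lesssim E^4+E^3 ,
\]
where the last step uses \eqref{strichartz} for the free wave $v_0$, and Lemma \ref{morawetz}. Thus $n\lesssim E^8$. This proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\begin{remark}\label{poly}
Taking $s=t$ and letting $a\to t$ in Proposition \ref{far} gives the pointwise bound $|u(t,x)-v_0(t,x)|^2\lesssim E\,\Phi_t(x)$. Consequently
\[
\iint_{[0,T]}u^8\lesssim E^4+E\int_0^T\!\int_{\R^3}\!\int_{\R^3}\frac{u(t,x)^6\,e(t,y)}{|x-y|}\,dx\,dy\,dt .
\]
In view of \eqref{lower}, a polynomial bound for the last integral would give a polynomial bound in Theorem \ref{main}. We do not know how to prove such a bound. The logarithm in Lemma \ref{halving}, which is sharp for intervals of equal length, is the price of replacing $e(t,y)$ by $e(s,y)$.
\end{remark}

\end{document}
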